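\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\e}{\epsilon}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\GV}{\mathrm{GV}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\End}{End}
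\DeclareMathOperator{\wt}{wt}
\newcommand{\psum}{\sideset{}{'}\sum}

\title[QK and GV in every dimension]{Quantum $K$-invariants and Gopakumar--Vafa invariants in every dimension at genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chou and Lee proved that the genus zero quantum $K$-invariants (QK) and Gopakumar--Vafa invariants (GV) of a Calabi--Yau threefold determine each other by an integral multiple cover formula. We extend this to Calabi--Yau manifolds, and more generally semi-positive varieties, of any dimension at least three. Each QK, with arbitrary descendants, is an explicit polynomial in GV of degree at most $e+1$, where $e$ is the expected dimension of the family of curves meeting the insertions. For $e=0$ the polynomial is linear with universal integer coefficients. For Calabi--Yau fourfolds we give the small $J$-function in closed form. For all $e$, an ordered product formula makes QK integrally equivalent to a $K$-theoretic refinement of GV.
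\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Main result}
Proving a conjecture of Jockers and Mayr \cite{JM}, Chou and Lee \cite{CL2} showed that the genus zero quantum $K$-invariants and Gopakumar--Vafa invariants of a Calabi--Yau threefold are integer linear combinations of each other. We remove the restriction on the dimension. We also weaken the Calabi--Yau condition to semi-positivity, which is the range in which the genus zero invariants GV are defined \cite{KP,IP}.

The answer is governed by the \emph{excess} $e$ of an invariant. This is the expected dimension of the family of unmarked rational curves meeting all the insertions; see \eqref{e:excess}. On a Calabi--Yau threefold one always has $e\le0$.

\begin{maintheorem}
Let $X$ be a semi-positive smooth projective variety of dimension at least $3$, and consider genus zero invariants of nonzero degree.
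\begin{enumerate}
\item A quantum $K$-invariant of excess $e$, with arbitrary descendants, vanishes if $e<0$. Otherwise it is a polynomial of degree at most $e+1$ in finitely many GV, given by an explicit multiple cover formula.
\item If $e=0$, the polynomial is linear and its coefficients are integers independent of $X$. Conversely, each GV is an integer linear combination of QK. If it has at most two insertions, it is a single holomorphic Euler characteristic.
\item The GV have integer $K$-theoretic refinements, which agree with them in excess zero and are finite in number for each degree and number of insertions. All QK are obtained from these by an ordered product formula and boundary relations. This transformation and its inverse are polynomial and preserve integrality.
\end{enumerate}
\end{maintheorem}

The precise statements are Theorems~\ref{t:poly} and~\ref{t:product}, and the multiple cover formula is Proposition~\ref{p:mcf}. For Calabi--Yau threefolds, (1) and (2) give the theorem of \cite{CL2}. The last assertion of (2) sharpens it: if $\delta$ is the boundary divisor, then
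\begin{equation}\label{e:single}
\GV_\beta=\chi\bigl(\M_{0,0}(X,\beta),\cO^{\vir}(-\delta)\bigr),
\end{equation}
with no correction for multiple covers.

For Calabi--Yau fourfolds, Theorem~\ref{t:four} gives the small $J$-function in closed form. The formula is quadratic in GV and has denominators. This is the reason for the refinement in (3).

\subsection{Enumerative invariants in higher dimension}
The threefold formula was conjectured in \cite{JM,GS} and first proved for the quintic in \cite{CL1}. In higher dimension the closest earlier result is that of Chou \cite{Ch}, recently applied in \cite{MV}. He computes the invariants of excess zero that have no descendants and no insertions of nonzero rank. His formulas are the cases $l\geq1$ of Theorem~\ref{t:poly}(c)(i), and they already express GV through QK. We treat all the other invariants.

That Gromov--Witten theory determines quantum $K$-theory in genus zero is due to Givental and Tonita \cite{GT}. Our multiple cover formula is a solved form of their recursion, in the permutation-equivariant version of \cite{G10}. The idea of defining BPS invariants by a product ordered by slope comes from Kontsevich and Soibelman \cite{KS}. For quasimaps to Nakajima varieties, Okounkov and Smirnov \cite{OS} factor the quantum difference equation into wall operators. Our operators $B_\mu$ are an analogue for stable maps to any target. Their periodicity reflects the difference equations of \cite{GT,IMT}.

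We point out the limits of (3). The existence of a factorization is formal. What has to be proved is that it involves finitely many operators in each degree, and that these refine GV. With three or more insertions there are no multiple cover denominators, and our refinement is only a change of variables. We obtain an enumerative interpretation beyond excess zero for families of $(-1,-1)$-curves, after a twist that removes rational tails (Theorem~\ref{t:flop}). Higher genus is not treated.

\subsection{Contents of the paper}
Section~\ref{s:1} states the theorems and deduces the Main Theorem from them. Section~\ref{s:2} recalls the adelic characterization and derives the multiple cover formula. Section~\ref{s:3} combines it with a dimension count on trees, and then specializes to dimensions three and four. The product formula is proved in Section~\ref{s:4}. Section~\ref{s:5} computes it for families of $(-1,-1)$-curves.

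\section{GW, GV, QK and the product formula}\label{s:1}

\subsection{GW, GV, and QK}
Let $X$ be a smooth complex projective variety of dimension $N\ge3$, with an ample line bundle $A$. We call $X$ Calabi--Yau if $c_1(X)=0$ rationally. A \emph{curve class} is a nonzero sum $\beta\in H_2(X,\ZZ)$ of classes of rational curves. Put $d(\beta)=\int_\beta c_1(A)$ and $c_1(\beta)=\int_\beta c_1(X)$. We call $X$ \emph{semi-positive} if no genus zero stable map has $3-N\le c_1(\beta)<0$. This holds when $-K_X$ is nef, and for all threefolds.

Let $H$ be the even rational cohomology, graded by complex degree $|\cdot|$. Let $K$ be the topological group $K^0(X)$ modulo torsion, with the unimodular pairing $(a,b)=\chi(X,ab)$. We regard $K$ as a lattice in $H$ through $\ch$. Odd classes do not occur when a genus zero invariant with even insertions is split at a node.

Write $\langle\cdots\rangle^H_\beta$ for genus zero Gromov--Witten invariants, and $\GW_\beta$ for those without descendants. The symbol $\sum'_{r\alpha=\beta}$ denotes the sum over $r\ge1$ and curve classes $\alpha$ with $r\alpha=\beta$, in which \emph{only $r=1$ is kept if $c_1(\beta)\neq0$}. For homogeneous $\gamma_i$ of positive degree satisfying the dimension constraint, GV is defined by \cite{KP,IP}
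\begin{equation}\label{e:GV}
\GW_\beta(\gamma_1,\dots,\gamma_l)=\psum_{r\alpha=\beta}r^{l-3}\,\GV_\alpha(\gamma_1,\dots,\gamma_l).
\end{equation}

The space $\M_{0,n}(X,\beta)$ maps to the smooth stack of stable curves with components weighted by classes. The boundary of that stack has normal crossings, and boundary divisors and their structure sheaves are always pulled back from it. The splitting axiom \cite[\S3]{Le} identifies the restriction of $\cO^\vir$ to a stratum with the virtual structure sheaf of the corresponding fiber product over $X$. The conormal bundle of a node is the product of the two cotangent lines.

A \emph{tail node} is a node with no marked points on one side. Let $\delta_\tail$ be the divisor of tail nodes. For $n\le1$ it is the whole boundary $\delta$. For $\e\in\{0,1\}$ and $k_i\in\ZZ$, set
\[
\langle\Phi_1L^{k_1},\dots,\Phi_nL^{k_n}\rangle^\e_\beta
=\chi\Bigl(\M_{0,n}(X,\beta),\ \cO^\vir(-\e\delta_\tail)\prod_i\ev_i^*(\Phi_i)L_i^{k_i}\Bigr).
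\]
For $\e=0$ these are the usual quantum $K$-invariants. For $\e=1$ we call them \emph{tail-free}. Since $\delta$ on $\M_{0,1}$ is pulled back from $\M_{0,0}$, we have $\langle\,\rangle^\e_\beta=\langle1\rangle^\e_\beta$.

By linearity we may assume that each $\Phi_i\in K\otimes\QQ$ is either $1$ or has a leading term of positive degree. Let $\gamma_1,\dots,\gamma_l$ be these leading terms. The \emph{excess} is
\begin{equation}\label{e:excess}
e=N-3+c_1(\beta)-\sum_{i=1}^l(|\gamma_i|-1).
\end{equation}

For a line bundle $F$ on $\M_{0,2}(X,\beta)$ define $[F]\in\End(K)$ by
\[
[F]\Phi=\ev_{1*}\bigl(F\otimes\ev_2^*\Phi\otimes\cO^\vir(-\e\delta_\tail)\bigr),
\]
and put
\[
S^\e(q)=1+\sum_{\beta}\sum_{k\ge0}Q^\beta q^k\,[L_1^k].
\]
By the string equation, the small $J$-function is $(1-q)S^0(q)1$. The Adams operation $\Psi^k$ multiplies classes of degree $j$ by $k^j$ and raises $Q$ and $q$ to the $k$-th power. We write $\Exp f=\exp\sum_{k\ge1}\Psi^k(f)/k$.

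We need the following relations as isomorphisms of line bundles on the stack. The divisor $\delta_{I|J}$ is the divisor of nodes separating the points in $I$ from those in $J$.

\begin{lemma}[cf.\ \cite{LP}]\label{l:rel}
On $\M_{0,n}(X,\beta)$ with $n\ge2$ we have
\[
L_1L_2\cong\cO(\delta_{1|2}),\qquad
L_1^{d(\beta)}\cong\ev_1^*A^{-1}\otimes\ev_2^*A\otimes\cO\Bigl(\sum_{D}d''_D\,D\Bigr).
\]
Here $D$ runs over the components of $\delta_{1|2}$, and $d''_D$ is the degree of the side containing $x_2$. If $n\ge3$, then $L_1\cong\cO(\delta_{1|23})$.
\end{lemma}

\begin{proof}
For a node $p$, let $C_p$ be the side not containing $x_1$, and let $d_p$ be its degree. These sides sweep out Cartier divisors in the universal curve. The bundle $\cO(C_p)$ has degree $-1$ on $C_p$, and degree $0$ on every other $C_{p'}$ and on the whole fiber. Therefore
\[
\cO\Bigl(x_2-x_1+\sum_{p:\,x_2\in C_p}C_p\Bigr)
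\quad\text{and}\quad
f^*A\Bigl(-d(\beta)x_1+\sum_pd_pC_p\Bigr)
\]
have degree zero on every component of every fiber, so they are pulled back from the base. Compare their restrictions to the sections $x_1,x_2,x_3$.
\end{proof}

\subsection{QK as polynomials in GV}
Fix $\e$, the exponents $k_i$, and the set of $i$ with $\Phi_i=1$. Let $C_r\in\ZZ$ be the corresponding degree $r$ invariant of the resolved conifold $\cO(-1)^{\oplus2}\to\PP^1$, with every $\Phi_i\ne1$ replaced by $1-\cO(-1)$.

\begin{theorem}\label{t:poly}
Let $X$ be semi-positive, $\beta$ a curve class, and $e$ the excess of $I=\langle\Phi_1L^{k_1},\dots,\Phi_nL^{k_n}\rangle^\e_\beta$.
\begin{enumerate}
\item[(a)] If $e<0$, then $I=0$. Otherwise $I$ is a polynomial without constant term, of degree at most $e+1$, in the $\GV_\alpha$ with $d(\alpha)\le d(\beta)$. Its coefficients are rational and are computed from the classical topology of $(X,A)$ and the insertions.
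\item[(b)] If $e=0$, then $I=\sum'_{r\alpha=\beta}C_r\,\GV_\alpha(\gamma_1,\dots,\gamma_l)$.
\item[(c)] When $n=l$, the coefficients include the following.
\begin{enumerate}
\item[(i)] For $\e=0$ and all $k_i=0$, $C_r$ equals $r^2$, $r$, $1$, $r^{l-3}$ for $l=0$, $l=1$, $l=2$, $l\ge3$ respectively.
\item[(ii)] For $\e=1$, $l\le1$ and all $k_i=0$, we have $C_1=1$ and $C_r=0$ for $r>1$.
\item[(iii)] For $l=2$, $k_1\ge0$ and $k_2=0$, we have $C_r=1$ if $r\mid k_1$, and $C_r=0$ otherwise.
\end{enumerate}
\end{enumerate}
\end{theorem}

Now let $X$ be a Calabi--Yau fourfold, and regard curve classes as classes of degree $3$. Define $\mathsf n_\beta,\mathsf N_\beta$ of degree $2$ by $\int\mathsf n_\beta\gamma=\GV_\beta(\gamma)$ and $\mathsf N_\beta=\sum_{r\alpha=\beta}\mathsf n_\alpha/r^2$. With $a=c_1(A)$ and $d=d(\beta)$, define $\mathsf F_\beta$ of degree $3$ by
\begin{equation}\label{e:F}
\mathsf F_\beta=\frac{\beta}{d^2}\int a^2\mathsf N_\beta-\frac{2a\mathsf N_\beta}{d}
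-\sum_{\beta'+\beta''=\beta}\Bigl(1-\frac{d(\beta'')^2}{d^2}\Bigr)\beta'\int\mathsf N_{\beta'}\mathsf N_{\beta''},
\end{equation}
and $\mathsf f_\beta$ by $\mathsf F_\beta=\sum_{r\alpha=\beta}\mathsf f_\alpha/r^3$.

For a Laurent series $f$ at $q=\zeta$, let $\Pol_\zeta f$ be its principal part, written as a polynomial in $(q-\zeta)^{-1}$ without constant term. Put
\[
P_{r,k}[f]=\sum_{\zeta^r=1}\Pol_\zeta\frac{f(q)}{(r\log(q/\zeta))^k},
\qquad G_{r,k}=\frac r2P_{r,k+1}[1]+\frac1{24}P_{r,k}[1].
\]
In particular,
\begin{equation}\label{e:P}
P_{r,1}[1]=\frac{-1}{1-q^r},\quad
P_{r,2}[1]=\frac{q^r}{(1-q^r)^2},\quad
P_{r,3}[1]=\frac{-q^r(1+q^r)}{2(1-q^r)^3}.
\end{equation}

\begin{theorem}\label{t:four}
The small $J$-function of a Calabi--Yau fourfold is
\[
(1-q)\Exp\Bigl(\frac{\nu}{1-q}\Bigr)(1+h_2+h_3+h_4),
\qquad \nu=\lim_{q\to\infty}q\,(h_2+h_3+h_4),
\]
where, with $c_2=c_2(X)$ and $\eta=\sum_{\alpha,r}r\,\mathsf n_\alpha Q^{r\alpha}/(1-q^r)$,
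\begin{align*}
h_2&=\sum_{\alpha,r}Q^{r\alpha}\,\mathsf n_\alpha P_{r,2}[1],\\
h_3&=-\sum_{\alpha,r}Q^{r\alpha}\Bigl(\mathsf f_\alpha P_{r,3}[1]
+\alpha\int\mathsf n_\alpha\bigl(P_{r,1}[h_2+\eta]+c_2G_{r,1}\bigr)\Bigr),\\
h_4&=-\frac12h_2^2-2\sum_{\alpha,r}Q^{r\alpha}\,\mathsf n_\alpha\bigl(P_{r,2}[\eta]+c_2G_{r,2}\bigr).
\end{align*}
Moreover, $\chi(\M_{0,0}(X,\beta),\cO^\vir(-\delta))=-\frac12\GV_\beta(c_2)$.
\end{theorem}

If $\beta$ is irreducible, then $\delta$ is empty and the last expression is an ordinary quantum $K$-invariant. So denominators do occur in positive excess. The formula also shows that $\GV_\beta(c_2)$ is even for every $\beta$.

\subsection{The product formula}
Fix a total order on curve classes. Arrange the pairs $(\beta,k)$, $k\ge0$, from left to right by decreasing \emph{slope} $k/d(\beta)$, and break ties by that order. Put
\[
x_{\beta,k}=Q^\beta q^k,\qquad
\xi_{\beta,k}=\begin{cases}x_{\beta,k}/(1-x_{\beta,k})&\text{if }c_1(\beta)=0,\\ x_{\beta,k}&\text{otherwise.}\end{cases}
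\]
As $K$ is a $\lambda$-ring, there are unique $\Xi_\beta\in K$ with $S^0(0)1=\Exp(\sum_\beta Q^\beta\Xi_\beta)$.

\begin{theorem}\label{t:product}
For any $X$ and $\e$ there are unique $\Theta^\e_{\beta,k}\in\End(K)$ such that
\begin{equation}\label{e:product}
S^\e(q)=\prod_{(\beta,k)}\Exp\bigl((1-\e)x_{\beta,k}\Xi_\beta\bigr)\,
\bigl(1-\xi_{\beta,k}\Theta^\e_{\beta,k}\bigr)^{-1}.
\end{equation}
\begin{enumerate}
\item[(a)] They are periodic: $\Theta^\e_{\beta,k+d(\beta)}=A^{-1}\Theta^\e_{\beta,k}A$.
\item[(b)] Suppose $X$ is semi-positive. For insertions of rank zero and excess zero,
\[
(\Phi_1,\Xi_\beta)=\GV_\beta(\gamma_1),\qquad
(\Phi_1,\Theta^\e_{\beta,k}\Phi_2)=\GV_\beta(\gamma_1,\gamma_2)\quad\text{for all }k.
\]
\end{enumerate}
\end{theorem}

On a Calabi--Yau threefold all products of these operators vanish, and \eqref{e:product} reduces to the Jockers--Mayr sum; see Proposition~\ref{p:three}.

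\begin{definition}
The \emph{$K$-theoretic GV invariants} are the following integers, for $\Phi_i$ in a basis of $K$: the numbers $(\Phi_1,\Xi_\beta)$; the numbers $(\Phi_1,\Theta^0_{\beta,k}\Phi_2)$ with $0\le k<d(\beta)$; and, for $l\ge3$, the numbers defined by \eqref{e:GV} with $\langle\Phi_1,\dots,\Phi_l\rangle^0_\beta$ on the left.
\end{definition}

\subsection{Deduction of the Main Theorem}
\begin{proposition}
Theorems~\ref{t:poly} and~\ref{t:product} imply the Main Theorem.
\end{proposition}

\begin{proof}
Part (1) and the first assertion of (2) are Theorem~\ref{t:poly}(a) and (b). The relations in (c)(i) have $C_1=1$, so they can be inverted over $\ZZ$. By (c)(ii) and (c)(iii), in excess zero,
\[
\GV_\beta=\langle\,\rangle^1_\beta,\qquad
\GV_\beta(\gamma_1)=\langle\Phi_1\rangle^1_\beta,\qquad
\GV_\beta(\gamma_1,\gamma_2)=\langle\Phi_1L,\Phi_2\rangle^0_\beta.
\]
This proves (2) and \eqref{e:single}.

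For (3), take $\e=0$. The $K$-theoretic GV agree with GV in excess zero by Theorem~\ref{t:product}(b) and Theorem~\ref{t:poly}(c)(i). Their defining equations are unitriangular and use only ring and $\lambda$-operations. So they are integer-valued polynomials in QK. In the other direction, Theorem~\ref{t:product} recovers $S^0$ from them in the same way. The remaining invariants follow by induction on $(d(\beta),n)$, ordered lexicographically.

\textbf{1.} Let $n=2$. Apply inclusion--exclusion to $1-L_1^{-1}L_2^{-1}=1-\cO(-\delta_{1|2})$. The nonempty intersections of components of $\delta_{1|2}$ are fiber products along chains. Hence lowering both $k_1$ and $k_2$ by one changes the invariant by an integer polynomial in invariants of smaller degree. We may therefore assume $\min(k_1,k_2)=0$, and then the invariant is a coefficient of $S^0$.

\textbf{2.} Let $n\ge3$. The same argument with $1-L_1^{-1}=1-\cO(-\delta_{1|23})$ changes any one exponent by $\pm1$. In each boundary term, every factor has smaller degree or fewer points, and has at least two points. So we may assume that all $k_i=0$. These invariants are given by \eqref{e:GV}.

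\textbf{3.} For $n\le1$, use the string equation $\langle\Phi L^k\rangle=\langle\Phi L^k,1\rangle-\langle\Phi L^{k-1},1\rangle$ and $\langle\,\rangle=\langle1\rangle$.
\end{proof}

\section{Adelic characterization and the multiple cover formula}\label{s:2}

\subsection{The adelic characterization}
Let $\Lambda=\mathbb C[\![Q]\!][s_2,\dots,s_n]/(s_i^2)$, with $\Psi^ms_i=0$ for $m\ge2$, and let $\Lambda_+$ be its maximal ideal. All expansions are taken coefficientwise in $Q$ and $s$. For $t\in H[q^{\pm1}]\otimes\Lambda_+$, let $J(t)$ be the permutation-equivariant $J$-function \cite{G7,G10}:
\[
J(t)=1-q+t+\sum_{\beta,p,i}Q^\beta\Phi^i
\Bigl\langle\frac{\Phi_i}{1-qL},t(L),\dots,t(L)\Bigr\rangle^{S_p}_{0,p+1,\beta}.
\]
In this formula $\{\Phi_i\}$ and $\{\Phi^i\}$ are dual bases, and the correlator takes $S_p$-invariants. Because $\Psi^ms_i=0$, the terms of $t$ that contain some $s_i$ give ordinary insertions.

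\begin{lemma}\label{l:tail}
Let $\Omega=\sum_\beta Q^\beta\ev_{1*}\cO^\vir_{\M_{0,1}(X,\beta)}(-\delta)$ and $t=-\e\Omega+\sum_{i\ge2}s_i\Phi_iq^{k_i}$. The coefficient of $s_2\cdots s_nQ^\beta$ in $(\Phi_1,J(t)-(1-q)-t)$ is
\[
\Bigl\langle\frac{\Phi_1}{1-qL},\Phi_2L^{k_2},\dots,\Phi_nL^{k_n}\Bigr\rangle^\e_\beta.
\]
In particular $J(-\Omega)|_{q=0}=1$.
\end{lemma}

\begin{proof}
Only $\e=1$ needs proof. The ideal $\cO(-\delta_\tail)$ of a normal crossing divisor has a standard resolution. Its $j$-th term is the structure sheaf of the stack of curves with a chosen set of $j$ tail nodes, twisted by the sign character of that set. Cut the curve at the $p$ chosen nodes that are not separated from the markings by another chosen node. We obtain a stable map with $n+p$ points, and $p$ unordered one-pointed maps, each with an arbitrary set of chosen nodes.

On each one-pointed map these sets give the resolution of $\cO^\vir(-\delta)$, shifted by one because of the node that was cut. The sign character is the Koszul sign for permuting these shifted complexes. So the $p$ extra points carry the $S_p$-equivariant insertion $-\Omega$. The last assertion is the case $n=1$, $q=0$.
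\end{proof}

For $\tau\in H\otimes\Lambda$ and Poincar\'e dual bases $\phi_i,\phi^i$, the cohomological fundamental solution is
\[
U(w)a=a-\sum_{\beta,p,i}\frac{Q^\beta}{p!}\phi^i
\Bigl\langle\frac{\phi_i}{w+\psi},a,\tau,\dots,\tau\Bigr\rangle^H_{\beta},
\]
with $p$ copies of $\tau$, and with $\beta=0$ allowed. Its unitarity gives $U(w)^{-1}=U(-w)^*=e^{\tau/w}+V(w)$, where
\begin{equation}\label{e:V}
V(w)a=\sum_{\beta\ne0,\,p,\,i}\frac{Q^\beta}{p!}\phi^i
\Bigl\langle\phi_i,\frac{a}{w-\psi},\tau,\dots,\tau\Bigr\rangle^H_{\beta}.
\end{equation}
Let $U^{(m)}$ and $V^{(m)}$ be given by the same formulas, with $Q^\beta$ replaced by $m^{-c_1(\beta)}Q^{m\beta}$ and $\tau$ by $\tau_m=\Psi^m(\tau)/m$.

Near a root of unity $\zeta$ of order $m$ we use the coordinate $q=\zeta e^{w/m}$. Define
\[
\log\Gamma_\zeta=\sum_{j\ge1}(-1)^j\ch_j(T_X)\,g_{j,\zeta}(w),\qquad
g_{j,\zeta}=\sum_{k\ge1}\frac{k^{j-1}q^k}{1-q^k}.
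\]
The last sum is regularized as follows. Each coefficient of its summand in $w$ is a power of $k$ times a periodic function of $k$, and we sum it by zeta regularization. The one coefficient for which this fails, that of $w^{-1}$ when $j=1$, is omitted. Thus $\Gamma_\zeta$ is the Euler--Maclaurin expansion of $\prod_x\prod_{k\ge1}(1-q^ke^{-x})^{-1}$ over the Chern roots $x$ of $T_X$, with the part singular at $x=0$ removed. Put $\tau^0=\operatorname{Res}_w\log\Gamma_1$. It has degree at least $2$, and $\operatorname{Res}_w\log\Gamma_\zeta=\Psi^m(\tau^0)/m$.

\begin{theorem}[{\cite{CG}, \cite[\S\S5--6]{GT}, \cite[Theorem~1]{G10}}]\label{t:adelic}
The function $J(t)$ has poles only at $0$, $\infty$ and roots of unity. There is $\tau\in\tau^0+H\otimes\Lambda_+$ such that, for every $\zeta$, the expansion of $J(t)/(1-q)$ at $\zeta$ lies in
\[
\mathcal T_\zeta=\Gamma_\zeta\,U^{(m)}(w)\,(H\otimes\Lambda)[\![w]\!].
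\]
For $t=-\e\Omega$, the expansions of $S^\e(q)\Phi$ also lie in $\mathcal T_\zeta$.
\end{theorem}

Here is the translation from the references. At $q=1$, $J(t)$ lies on the cone of fake quantum $K$-theory, which is $\Gamma_1$ times the cohomological cone. Its tangent space there therefore has the form $\mathcal T_1$, and $J(t)\in(1-q)\mathcal T_1$. At $\zeta\ne1$, $J(t)$ lies in the span of $\Delta_\zeta\Psi^m(\mathcal T_1)$, where $\Psi^mw=mw$ and $\Delta_\zeta=\Gamma_\zeta/\Psi^m(\Gamma_1)$ up to a scalar unit. The dimension axiom gives $\Psi^m(Ua)=U^{(m)}\Psi^m(a)$, so this span is $\mathcal T_\zeta$. Finally, $S^\e\Phi$ is the $s$-derivative of $J(-\e\Omega+s\Phi)$ by Lemma~\ref{l:tail}. At $q=1$ it is a tangent vector, and for $\zeta\ne1$ the space $\mathcal T_\zeta$ does not depend on $s$.

\begin{remark}
In \cite{G10} the divergent series for $\log\Delta_\zeta$ is written with $1/(1-q^k)$ in place of $q^k/(1-q^k)$. Read term by term, this would replace $\Gamma_\zeta$ by $C\Gamma_\zeta$, with $C\in1+H^{>0}$ depending only on $m$. Theorem~\ref{t:adelic} follows on either reading. Indeed, $S^\e\equiv1$ modulo $\Lambda_+$, so its columns would generate $C\mathcal T_\zeta$. The unitarity of $S^\e$ \cite{GT,G7} would then make $C\mathcal T_\zeta$ and $C\mathcal T_{1/\zeta}$ dual under $(a(q),b(q^{-1}))$. But $\mathcal T_\zeta$ and $\mathcal T_{1/\zeta}$ are dual, because $\Gamma_\zeta(w)\Gamma_{1/\zeta}(-w)\td(X)=1$. So $C^2$ would preserve $\mathcal T_\zeta$, and so would its unipotent square root $C$.
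\end{remark}

\subsection{The multiple cover formula}
For $\nu\in H\otimes\Lambda_+$, put
\[
\tau=\tau^0+\sum_{k\ge1}\frac{\Psi^k\nu}{k^2},\qquad
E=\Exp\Bigl(\frac{\nu}{1-q}\Bigr),\qquad
R_\zeta=\Gamma_\zeta E^{-1}e^{-\tau_m/w}.
\]
The residue of $\log(\Gamma_\zeta/E)$ at $w=0$ is $\tau_m$, so $R_\zeta$ is an invertible power series. Define an operator on rational functions of $q$ by
\[
\cP h=-\sum_\zeta\Pol_\zeta\bigl(R_\zeta V^{(m)}\Gamma_\zeta^{-1}E\,h\bigr).
\]
The term of a root of order $m$ raises the degree in $Q$ by at least $m$.

\begin{proposition}[Multiple cover formula]\label{p:mcf}
For any $X$,
\begin{equation}\label{e:mcf}
J(t)=(1-q)\,E\,(1+\cP+\cP^2+\cdots)\,u.
\end{equation}
Here $\nu$ and $u\in1+H[q^{\pm1}]\otimes\Lambda_+$ are determined recursively by requiring the Laurent polynomial part of the right side to be $1-q+t$.

For $t=-\e\Omega$ we have $u=1$ and $S^\e=E(1-\cP)^{-1}$ on $H$. With $h=(1-\cP)^{-1}1$, the condition on $\nu$ becomes
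\begin{equation}\label{e:nu}
\nu=\lim_{q\to\infty}q(h-1)\quad(\e=0),\qquad \Exp(\nu)\,h(0)=1\quad(\e=1).
\end{equation}
In the second case $\Omega=\lim_{q\to\infty}q(h-1)-\nu$.
\end{proposition}

\begin{proof}
Choose $\nu$ so that $\tau$ is the class in Theorem~\ref{t:adelic}, and write $J(t)=(1-q)Eh$. Then
\[
R_\zeta\,(U^{(m)})^{-1}\Gamma_\zeta^{-1}Eh=h+R_\zeta V^{(m)}\Gamma_\zeta^{-1}Eh
\]
is regular at $\zeta$. So $u=h-\cP h$ is a Laurent polynomial, which proves \eqref{e:mcf}. In each order in $Q$ and $s$, the Laurent polynomial part of \eqref{e:mcf} is $(1-q)u+\nu$ plus terms known from lower orders. This determines $u$ and $\nu$.

Let $t=-\e\Omega$. Then $h$ is regular at $0$ and equals $1$ at $\infty$, so $u=1$. The same argument applies to $E^{-1}S^\e\Phi$, which equals $\Phi$ at $\infty$. Near $\infty$ we have $E=1-\nu/q+O(q^{-2})$ and $Eh=1-t/q+O(q^{-2})$. Together with $J(-\Omega)|_{q=0}=1$, this gives the remaining assertions.
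\end{proof}

\section{Proof of Theorems \ref{t:poly} and \ref{t:four}}\label{s:3}

\subsection{Outline of the proof}
Expanding \eqref{e:mcf} writes each quantum $K$-invariant as a sum over trees of Gromov--Witten invariants. A dimension count bounds the number of vertices by $e+1$. When $e=0$ one vertex remains and the coefficients are independent of $X$, so they can be read off from examples. In dimensions three and four the trees are small enough to be summed.

\subsection{Tree integrals}
Consider a finite tree $T$ in which every edge joins a black vertex to a white vertex, with $b\ge1$ black vertices. A black vertex $v$ carries a curve class $\alpha_v$, and an edge carries a power of $\psi$ at its black end. A white vertex carries a possibly empty list of \emph{labels}, which are homogeneous classes of positive degree.

Place the descendant correlator $\langle\cdots\rangle^H_{\alpha_v}$ at each black vertex. At each white vertex place the integral over $X$ of the product of the labels and the classes on the edges. Contracting along the edges gives the \emph{tree integral} of $T$. Set
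\[
e(T)=N-3+\sum_vc_1(\alpha_v)-\sum_{\text{labels }a}(|a|-1).
\]

\begin{lemma}\label{l:tree}
\begin{enumerate}
\item[(a)] The tree integral vanishes unless $b\le e(T)+1$. It is a polynomial without constant term, of degree at most $e(T)+1$, in the invariants $\GW$.
\item[(b)] Let $e(T)=0$ and $b=1$. The integral vanishes if some white vertex has two or more labels. Otherwise it is $\GW_\alpha(\text{labels})$ times an integer depending only on the tree and the powers of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First remove the descendants, as in \cite{KM}. By the dilaton equation we may assume that each black vertex has at least two edges. The second relation of Lemma~\ref{l:rel} then replaces a factor $\psi$ by labels $c_1(A)$ and boundary divisors. A contracted component that appears in this way merges with the neighboring white vertices. These steps preserve $e(T)$ and do not decrease $b$.

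So assume that there are no descendants, and consider a nonzero term of the contraction. All classes inserted at black vertices have positive degree, by the string equation. Take a white vertex with $p$ edges and $j$ labels. Then $p+j\ge2$, since otherwise it would insert the class $1$. Let $b_1,\dots,b_p$ be the degrees at the black ends of its edges. From $\sum(N-b_i)+\sum|a|=N$ we get
\[
\sum_i(b_i-1)=(p-1)(N-2)+\sum_a(|a|-1)+(p+j-2).
\]
Sum this over the white vertices. The left side gives $b(N-3)+\sum_vc_1(\alpha_v)$, and $\sum(p-1)=b-1$. Hence
\[
e(T)=b-1+\sum_{\text{white}}(p+j-2)\ge b-1.
\]

(b) Replacing two labels at one vertex by their product preserves the integral and lowers $e(T)$ to $-1$, so the integral vanishes by (a). Otherwise we have a single correlator whose insertions are the labels and some copies of $1$. Since $e(T)=0$, the dimension constraint says that the total power of $\psi$ equals the number of these copies. So one of them carries $\psi^0$ or $\psi^1$, and the string or dilaton equation removes it. Repeat until none is left.
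\end{proof}

\subsection{Proof of Theorem~\ref{t:poly}(a) and (b)}\label{ss:proof}
We may assume $n\ge1$. Apply Lemma~\ref{l:tail} and Proposition~\ref{p:mcf}, expanding at $q=0$ if $k_1\ge0$ and at $q=\infty$ if $k_1<0$. The recursions for $\Omega$, $u$, $\nu$ and $J$ use only the following operations: cup products, multiplication by Chern classes, the correlators \eqref{e:V}, Adams operations, and scalar linear operations on functions of $q$. On a homogeneous term, an Adams operation changes only a scalar factor and the power of $Q$.

Therefore $I$ is a finite linear combination of tree integrals. In each of them $\beta=\sum m_v\alpha_v$ with $m_v\ge1$. The labels are Chern classes, together with one homogeneous component of each $\Phi_i\ne1$. The tree integrals and $I$ are rational, so a $\QQ$-linear projection $\mathbb C\to\QQ$ makes the coefficients rational.

By Lemma~\ref{l:tree}(a), all correlators with $c_1(\alpha)<3-N$ vanish. So semi-positivity gives $c_1(\alpha_v)\ge0$ in every nonzero term, and hence $e(T)\le e$. Part (a) now follows from Lemma~\ref{l:tree}(a) and \eqref{e:GV}.

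Suppose $e=0$. A nonzero term has $e(T)=0$ and one black vertex, of class $\alpha$ with $m\alpha=\beta$ and $(m-1)c_1(\alpha)=0$. Its labels are $\gamma_1,\dots,\gamma_l$ and possibly some copies of $c_1(X)$, all on different white vertices. By Lemma~\ref{l:tree}(b) and the divisor equation, it is a multiple of $c_1(\alpha)^j\,\GW_\alpha(\gamma_1,\dots,\gamma_l)$ for some $j\ge0$.

The recursion is the same for all $X$. So the multiple can depend on $X$ only through the factors $m^{-c_1(\alpha)}$, which equal $1$ here, and through the Adams operations $\Psi^k$ with $k\ge2$. These occur only when $c_1(\beta)=0$, and they kill the $s_i$. They therefore act only on the output of the black vertex, in the case where all its other insertions are $1$. That output has degree $2$ if $l=1$, and degree $N=3$ if $l=0$. So the multiple is independent of $X$.

\emph{The case $c_1(\beta)=0$.} We have found $I=\sum_{m\alpha=\beta}u_m\GW_\alpha(\gamma_1,\dots,\gamma_l)$ with universal $u_m$. By \eqref{e:GV}, $I=\sum_{r\alpha=\beta}C'_r\GV_\alpha(\gamma_1,\dots,\gamma_l)$ with universal $C'_r$.

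Let $\pi\colon X_0\to\mathbb F_1$ be a smooth Weierstrass Calabi--Yau threefold with zero section $\sigma$, and let $\ell\subset\sigma$ be the $(-1)$-curve. Its normal bundle is $\cO(-1)^{\oplus2}$, and $\sigma\cdot\ell=-1$. If $\lambda$ is the pullback to $\mathbb F_1$ of a line in $\PP^2$, then $\ell$ is the only curve of degree zero for the nef divisor $\sigma+\pi^*(\lambda-K_{\mathbb F_1})$. So the invariants of $X_0$ in the class $r\ell$, with insertions $1$ and $1-\cO(\sigma)$, are the $C_r$. The Aspinwall--Morrison formula \cite{Vo} gives $\GV_\ell=1$ and $\GV_{r\ell}=0$ for $r>1$. Hence $C_r'=C_r$.

\emph{The case $y=c_1(\beta)>0$.} Here $I=u(y)\GW_\beta(\gamma_1,\dots,\gamma_l)$ for a universal polynomial $u$, and we must show $u(y)=C_1$. If $l\ge2$ and $y\ge4$, take lines in $\PP^{y-1}$ meeting two points and $l-2$ general hyperplanes. If $l\leq1$, then $e=0$ forces $l=1$ and $y\le2$. For $y=2$, take the fiber $\PP^1$ of $\PP^1\times\PP^2$ through a point. For $y=1$, take the exceptional fiber of the blowup of $\PP^3$ along a line that meets the proper transform of a second, incident line.

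In each example the moduli space is smooth of the expected dimension, and $\GW=1$. The conditions cut out transversally the locus in $\M_{0,n}(\PP^1,1)$ where $l$ markings go to distinct fixed points. So $I=C_1$. For $l\ge2$ this shows that the polynomial $u$ is the constant $C_1$, and for $l=1$ it covers both values of $y$. This proves (b). \qed

\subsection{Calabi--Yau threefolds}
On any Calabi--Yau manifold, Lemma~\ref{l:tree}(a) shows that a correlator of nonzero degree vanishes if it has an insertion of degree at least $N-1$. So $V$ and $\cP$ take values in degrees $\ge2$. By \eqref{e:nu} the same holds for $\nu$ when $t=-\e\Omega$, and then for $\tau$, $E-1$ and $R_\zeta-1$.

Let $N=3$, and let $o_\beta(k)=\beta+(k+1)[\mathrm{pt}]$. This is the class of $\cO_C(k)$ for a smooth rational curve $C$ of class $\beta$. For $\e=0$, the next formula applied to $1$ is the small $J$-function of \cite{JM,CL2}.

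\begin{proposition}\label{p:three}
On a Calabi--Yau threefold, $\Omega=\sum_\beta\GV_\beta\,o_\beta(0)Q^\beta$ and
\[
S^\e\Phi=\Exp\Bigl(\frac{(1-\e)\Omega}{1-q}\Bigr)\Phi
+\sum_\beta\sum_{k\ge0}\frac{\GV_\beta\,Q^\beta q^k}{1-Q^\beta q^k}\,
\bigl(o_\beta(k-1),\Phi\bigr)\,o_\beta(-k-1).
\]
\end{proposition}

\begin{proof}
Classes of degree $\ge2$ have zero products with each other, and they kill every correlator of nonzero degree. So $\cP^2=0$ and $\cP=-\sum_\zeta\Pol_\zeta V^{(m)}$, with $V$ taken at $\tau=0$. For a divisor class $D$, the string, dilaton and divisor equations give
\begin{align*}
V1&=-\sum_\beta\GW_\beta Q^\beta\Bigl(\frac\beta{w^2}+\frac{2[\mathrm{pt}]}{w^3}\Bigr),\\
VD&=\sum_\beta\GW_\beta Q^\beta(D\cdot\beta)\Bigl(\frac\beta w+\frac{[\mathrm{pt}]}{w^2}\Bigr).
\end{align*}
Substitute \eqref{e:GV}. An $r'$-fold cover at a root of order $m$ contributes to $Q^{r\alpha}$ with $r=mr'$, and $r'w=r\log(q/\zeta)$. So the sum over $\zeta$ produces the functions \eqref{e:P}. For $\Phi=\rho+D+\cdots$ we get
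\[
\cP\Phi=\sum_{\alpha,r}\GV_\alpha Q^{r\alpha}\sum_{k\ge0}q^{rk}(k\rho+D\cdot\alpha)(\alpha-k[\mathrm{pt}]),
\]
which is the second term in the statement. By \eqref{e:P}, $h=1+\cP1$ satisfies $h(0)=1$ and $\lim q(h-1)=\sum\GV_\beta\,o_\beta(0)Q^\beta$. Proposition~\ref{p:mcf} now gives the formula for $\Omega$, and $\nu=(1-\e)\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}(c)]
For $l\le2$, apply Proposition~\ref{p:three} to $X_0$. The coefficient of $Q^{r\ell}$ in $S^0(0)1$ is $r\ell+r^2[\mathrm{pt}]$, which gives (i) for $l\le1$. The formula for $\Omega$ gives (ii). The second term of $S^\e$ gives (iii), and hence (i) for $l=2$.

Let $l\ge3$. In a term of Section~\ref{ss:proof} with $m\ge2$, the insertions of $\tau$ at the black vertex contain no $s_i$. So at most two white vertices carry labels $\gamma_i$, and the term vanishes. Thus $I=u_1\GW_\beta$ with $u_1=C_1=1$, and $C_r=r^{l-3}$.
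\end{proof}

\subsection{Calabi--Yau fourfolds}
\begin{proof}[Proof of Theorem~\ref{t:four}]
Take $t=-\e\Omega$. Write $h=1+h_2+h_3+h_4$ by degree, and let $\eta$ denote the degree $2$ part of $\log E$. We compute the principal parts of $h$ from $h=1+\cP h$.

For a divisor class $D$, Lemma~\ref{l:rel} at the second marked point gives
\begin{align*}
d\,\langle D,\psi^2\rangle^H_\beta&=-\int aD\mathsf N_\beta-\langle D,a\psi\rangle^H_\beta
-\sum d'(D\cdot\beta')\int\mathsf N_{\beta'}\mathsf N_{\beta''},\\
d\,\langle D,a\psi\rangle^H_\beta&=d\int aD\mathsf N_\beta-(D\cdot\beta)\int a^2\mathsf N_\beta
+\sum d'd''(D\cdot\beta')\int\mathsf N_{\beta'}\mathsf N_{\beta''}.
\end{align*}
The sums are over $\beta'+\beta''=\beta$, with $d'=d(\beta')$ and $d''=d(\beta'')$. Comparing with \eqref{e:F}, we get $\langle D,\psi^2\rangle^H_\beta=\int D\mathsf F_\beta$. The identity $\int(U(w)1)(U(-w)1)=0$ at $\tau=0$ gives $\langle\psi^2\rangle^H_\beta=-\frac12\sum\int\mathsf N_{\beta'}\mathsf N_{\beta''}$.

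Fix $\zeta$ of order $m$. Put $\mathsf N=\sum\mathsf N_\beta Q^{m\beta}$ and $\mathsf F=\sum\mathsf F_\beta Q^{m\beta}$, and let $\tau'$ be the degree $2$ part of $\tau_m$. By Lemma~\ref{l:tree}(a), a nonzero correlator has at most one insertion of degree $2$ and none of higher degree. So for $|\gamma|=2$, the string, dilaton and divisor equations give
\[
V^{(m)}1=-\frac{\mathsf N}{w^2}+\frac{\mathsf F}{w^3}-\frac{\mathsf N\tau'}{w^3}-\frac{\mathsf N^2}{2w^4},\qquad
V^{(m)}\gamma=\frac1w\sum_\beta Q^{m\beta}\beta\int\mathsf N_\beta\gamma+\frac{\mathsf N\gamma}{w^2}.
\]

Next, $q^k/(1-q^k)+\frac12$ is odd in $k$, and the regularized sum over $k\geq 1$ of an even quasi-polynomial $f(k)$ is $-f(0)/2$. Hence
\[
g:=g_{2,\zeta}=\frac{m}{2w}+\frac1{24}.
\]
As $\ch_2(T_X)=-c_2$, the degree $2$ part of $\Gamma_\zeta^{-1}Eh$ is $h_2+\eta+gc_2$, and that of $R_\zeta$ is $-gc_2-\eta-\tau'/w$. Modulo functions regular at $\zeta$, we obtain
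\begin{align*}
h_2&\equiv\frac{\mathsf N}{w^2},\qquad
h_3\equiv-\frac{\mathsf F}{w^3}-\frac1w\sum_\beta Q^{m\beta}\beta\int\mathsf N_\beta(h_2+\eta+gc_2),\\
h_4&\equiv\frac{\mathsf N^2}{2w^4}-\frac{\mathsf N(h_2+2\eta+2gc_2)}{w^2}
\equiv-\frac{h_2^2}2-\frac{2\mathsf N(\eta+gc_2)}{w^2}.
\end{align*}
The last step uses that $(h_2-\mathsf N/w^2)^2$ is regular. Summing over $\zeta$ as in Proposition~\ref{p:three} gives the stated formulas for $h_2,h_3,h_4$.

If $\e=0$, then by \eqref{e:nu} the degree $2$ part of $\nu$ is $\sum\mathsf n_\alpha Q^\alpha$, which gives the stated $\eta$. If $\e=1$, then $h_2(0)=0$ gives $\eta=0$. Then $h_4(0)=0$, so $\nu$ has pure degree $3$. The coefficient of $Q^\beta$ in $\Omega$ therefore has components $\mathsf n_\beta$ and $-\frac7{12}c_2\mathsf n_\beta$ in degrees $2$ and $4$. Its Euler characteristic is $(\frac1{12}-\frac7{12})\GV_\beta(c_2)$.
\end{proof}

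\section{Proof of the product formula}\label{s:4}

\subsection{Wall operators}
Fix $\e$. On $\M_{0,2}(X,\beta)$, the components of $\delta_{1|2}$ are the divisors
\[
\delta_{\beta',\beta''}=\M_{0,2}(X,\beta')\times_X\M_{0,2}(X,\beta''),
\]
with $x_1$ on the first factor. Write $d,d',d''$ for the degrees. For real $\mu\ge0$, define
\[
\cL^{\ge\mu}_{\beta,k}=L_1^k\Bigl(-\sum\lceil\mu d''\rceil\,\delta_{\beta',\beta''}\Bigr),\qquad
\cL^{>\mu}_{\beta,k}=L_1^k\Bigl(-\sum(\lfloor\mu d''\rfloor+1)\,\delta_{\beta',\beta''}\Bigr),
\]
and
\[
B_\mu=1+\sum_{k=\mu d(\beta)}x_{\beta,k}\,[\cL^{\ge\mu}_{\beta,k}].
\]

\begin{proposition}\label{p:wall}
We have $S^\e=\prod_{\mu\ge0}B_\mu$, with $\mu$ decreasing from left to right. Moreover,
\begin{align}
B_{\mu+1}&=A^{-1}\,B_\mu\big|_{Q^\beta\mapsto Q^\beta q^{d(\beta)}}\,A,\label{e:period}\\
B_\mu^{-1}&=1-\sum_{k=\mu d(\beta)}x_{\beta,k}\,[\cL^{>\mu}_{\beta,k}].\label{e:inverse}
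\end{align}
\end{proposition}

\begin{proof}
We pass from $\cL^{\ge\mu}_{\beta,k}$ to $\cL^{>\mu}_{\beta,k}$ by subtracting the divisors $\delta_{\beta',\beta''}$ with $k''=\mu d''\in\ZZ$. Subtract them one at a time, in order of decreasing $d''$. Divisors with the same $d''$ are disjoint. At each step the class in $K$-theory changes by the restriction of the current line bundle to $D=\delta_{\beta',\beta''}$, which we now compute.

The separating nodes of the second factor have not yet been treated, so they have the coefficients of $\cL^{\ge\mu}$. Consider a separating node of the first factor, with degree $f$ between it and the node of $D$. Its divisor has been subtracted $\lfloor\mu(f+d'')\rfloor+1=k''+\lfloor\mu f\rfloor+1$ times. Finally, by Lemma~\ref{l:rel},
\[
\cO(-k''D)|_D=L_2^{k''}\boxtimes L_1^{k''}=L_1^{-k''}(k''\delta_{1|2})\boxtimes L_1^{k''}.
\]
So the restriction is $\cL^{>\mu}_{\beta',k-k''}\boxtimes\cL^{\ge\mu}_{\beta'',k''}$. The divisor $\delta_\tail$ restricts to the sum of the tail divisors of the two factors. The splitting axiom therefore gives
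\begin{equation}\label{e:cross}
[\cL^{\ge\mu}_{\beta,k}]=[\cL^{>\mu}_{\beta,k}]
+\sum_{\substack{\beta'+\beta''=\beta\\ k''=\mu d''\in\ZZ}}
[\cL^{>\mu}_{\beta',k-k''}]\,[\cL^{\ge\mu}_{\beta'',k''}].
\end{equation}

For $k=\mu d$ this is \eqref{e:inverse}. For $k>\mu d$ it says that $S_{\ge\mu}=S_{>\mu}B_\mu$, where
\[
S_{\ge\mu}=1+\sum_{k\ge\mu d(\beta)}x_{\beta,k}[\cL^{\ge\mu}_{\beta,k}],\qquad
S_{>\mu}=1+\sum_{k>\mu d(\beta)}x_{\beta,k}[\cL^{>\mu}_{\beta,k}].
\]
Work up to a fixed degree $d_0$ in $Q$. Then $S_{>\mu}=S_{\ge\mu'}$ for consecutive $\mu<\mu'$ in $\frac1{d_0!}\ZZ$. Also $S_{\ge0}=S^\e$, and $S_{\ge\mu}\to1$ $q$-adically as $\mu\to\infty$. This proves the factorization.

By Lemma~\ref{l:rel}, $\cL^{\ge\mu+1}_{\beta,k+d}\cong\cL^{\ge\mu}_{\beta,k}\otimes\ev_1^*A^{-1}\otimes\ev_2^*A$. This proves \eqref{e:period}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:product}}
The coefficient of $x_{\beta,k}$ on the right of \eqref{e:product} is $\Theta^\e_{\beta,k}$ plus an integral expression in the $\Xi$'s and the operators of smaller degree. This gives existence and uniqueness. In the same way, each $B_\mu$ is uniquely such a product over the pairs of slope $\mu$. By Proposition~\ref{p:wall} and uniqueness, its factors are those of \eqref{e:product}. Multiplication by $\Xi_\beta$ commutes with $A$, so (a) follows from \eqref{e:period}.

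For (b), note that $\Xi$ and $\Theta^\e$ are obtained from $S^\e$ by compositions, cup products and Adams operations. So the numbers in (b) are combinations of tree integrals with $e(T)\le0$, as in Section~\ref{ss:proof}. Terms with two black vertices vanish, so we may linearize the defining equations.

The equation for $\Xi$ becomes $\langle\Phi_1\rangle^0_\beta=\sum_{r\alpha=\beta}(\Phi_1,\Psi^r\Xi_\alpha)/r$. If $c_1(\beta)>0$, the terms with $r>1$ have negative excess. If $c_1(\beta)=0$, only the degree $2$ part of $\Xi_\alpha$ contributes. So the right side is $\sum'_{r\alpha=\beta}r\,(\Phi_1,\Xi_\alpha)$. Comparing with Theorem~\ref{t:poly}(c)(i) gives $(\Phi_1,\Xi_\beta)=\GV_\beta(\gamma_1)$.

In \eqref{e:product}, multiplication by $\Psi^r\Xi_\alpha$ puts the labels from $\Phi_1$ and $\Phi_2$ on one white vertex, so it contributes zero. Therefore
\[
\langle\Phi_1L^k,\Phi_2\rangle^\e_\beta=\psum_{r\alpha=\beta,\ r\mid k}(\Phi_1,\Theta^\e_{\alpha,k/r}\Phi_2).
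\]
Theorem~\ref{t:poly}(c)(iii) and induction on the degree finish the proof. \qed

\section{Multiple covers and the virtual Clemens conjecture}\label{s:5}

The virtual Clemens conjecture, as formulated in \cite{CL2}, says that one may compute on a Calabi--Yau threefold as if all rational curves were isolated $(-1,-1)$-curves. Theorem~\ref{t:poly}(b) confirms the corresponding prediction for QK in excess zero, in every dimension. In positive excess the curves move. We now show that for a family of such curves, the factor $x/(1-x)$ in the tail-free product accounts for the multiple covers exactly.

\begin{theorem}\label{t:flop}
Let $Z\subset X$ be a smooth subvariety that is a $\PP^1$-bundle over a variety $B$. Suppose its normal bundle restricts to $\cO(-1)^{\oplus2}$ on the fibers $\ell$. Suppose also that the fibers are the only curves of degree zero for some nef divisor. Then $\Theta^1_{\ell,k}$ is the operator whose kernel is the line bundle
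\[
\mathrm{pr}_1^*\omega_{Z/B}^{k}\bigl((k-1)\Delta\bigr)\quad\text{on }Z\times_BZ,
\]
where $\Delta$ is the diagonal, and $\Theta^1_{r\ell,k}=0$ for all $r\ge2$ and all $k$.
\end{theorem}

\begin{proof}
We use the rigidity method for torus characters; see \cite{Ok}.

\emph{Reduction to one fiber.} In degree one, $\M_{0,2}(X,\ell)=Z\times_BZ$, $\delta_\tail=\Delta$ and $L_1=\mathrm{pr}_1^*\omega_{Z/B}(\Delta)$. So the stated kernel is $L_1^k(-\delta_\tail)$. On a fiber it is $\cO(-k-1,k-1)$.

Write $\cL_{r,k}$ for the bundle $\cL^{>\mu}_{r\ell,k}$ at its own slope $\mu$, and put $\kappa=k/r$. By \eqref{e:inverse} and the uniqueness of the factorization, it suffices to show that
\begin{equation}\label{e:goal}
[\cL_{r,k}]=[\cL_{1,\kappa}]\ \text{ if }\kappa\in\ZZ,\qquad [\cL_{r,k}]=0\ \text{ otherwise.}
\end{equation}
The moduli space is a bundle over $B$ with smooth fiber $M=\M_{0,2}(\PP^1,r)$. On $M$ the obstruction bundle $\mathrm{Ob}$ has fibers $H^1(C,f^*\cO(-1))\otimes W$, with $\dim W=2$. The structure group is $(SL_2\times GL(W))/\pm1$. So it suffices to prove \eqref{e:goal} for the kernels on $\PP^1\times\PP^1$, equivariantly for $SL_2\times GL(W)$. The kernel is determined by the characters
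\[
\chi_{a,b}=\chi\bigl(M,\ \cL_{r,k}(-\delta_\tail)\otimes\ev^*\cO(a,b)\otimes\Lambda_{-1}\mathrm{Ob}^\vee\bigr),
\]
for two consecutive values of $a$ and two of $b$.

\emph{A bound on weights.} Let the torus of $SL_2$ have tangent weight $1$ at $0$ and $-1$ at $\infty$. Then $\cO(1)$ has weights $\frac12$ and $-\frac12$ there. For a virtual representation, let $\varphi$ be the sum of its negative weights, counted with signed multiplicities. Apply localization and expand in decreasing weights. A fixed locus contributes weights at most
\begin{equation}\label{e:top}
\wt\bigl(\cL_{r,k}(-\delta_\tail)\otimes\ev^*\cO(a,b)\bigr)+\varphi(T_M-\mathrm{Ob}).
\end{equation}
A fixed map consists of contracted curves over $0$ and $\infty$, and of \emph{edges} $z\mapsto z^m$. With $T=\cO(2)\oplus\cO(-1)^{\oplus2}$, we have
\[
T_M-\mathrm{Ob}=R\Gamma(C,f^*T)+\mathrm{Def}(C,x_1,x_2)-\mathrm{Aut}(C,x_1,x_2).
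\]

An edge of degree $m$ contributes to $\varphi(R\Gamma(C,f^*T))$ the amount
\[
-\frac{m+1}2+\sum_{0<j<m}\Bigl|\frac jm-\frac12\Bigr|\le-1,
\]
with equality only for $m=1$. Gluing subtracts fibers of $T$ at fixed points, one fewer than the number of edges, and each such fiber has $\varphi=-1$. Hence $\varphi(R\Gamma(C,f^*T))\le-1$.

Let $w_p$ be the weight of the smoothing of the node $p$. By Lemma~\ref{l:rel}, the first term of \eqref{e:top} equals
\[
\wt\ev^*\cO(a-\kappa,b+\kappa)-\sum_p\theta_pw_p,
\]
where $0<\theta_p\le1$ for all $p$, and $\theta_p=1$ for tail nodes. Including its share of $\mathrm{Def}$, a node thus contributes $-\theta_pw_p+\min(w_p,0)\le0$.

The term $-\mathrm{Aut}$ contributes $1/m$ for each edge of degree $m$ whose end over $\infty$ is neither a node nor a marking. The other end of such an edge is a tail node $p$ over $0$, which contributes $-w_p\le-1/m$. Different edges give different nodes, since $C$ has markings. Altogether, every weight of $\chi_{a,b}$ is at most
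\begin{equation}\label{e:bound}
\tfrac12|a-\kappa|+\tfrac12|b+\kappa|-1.
\end{equation}
Characters of $SL_2$ are symmetric, so $\chi_{a,b}=0$ whenever \eqref{e:bound} is negative.

\emph{Conclusion.} If $\kappa\notin\ZZ$, take $a$ and $-b$ in $\{\lfloor\kappa\rfloor,\lceil\kappa\rceil\}$. All four characters vanish, so the kernel is zero.

If $\kappa\in\ZZ$, we may assume $\kappa=0$ by Lemma~\ref{l:rel}. Take $a$ and $-b$ in $\{0,1\}$. Three of the characters vanish, and $\chi_{1,-1}$ has weight zero. So the kernel is $c\cdot\cO(-1,-1)$ for some character $c$ of $GL(W)$.

Only fixed loci with equality in all the estimates contribute to $c$. On such a locus all edges have degree one, and $x_2$ lies over $\infty$. Moreover, every node of positive weight has weight $1$ and cuts off a single unmarked edge. It follows that each connected component of $f^{-1}(0)$ meets only one edge, since otherwise all its edges would be of this kind and $x_2$ could not lie over $\infty$. So $\mathrm{Ob}$ is a sum of copies of $\cO(-1)|_\infty\otimes W$, which has positive weight. The term of highest weight in $\Lambda_{-1}\mathrm{Ob}^\vee$ is then $1$. Hence $c$ is an integer, and it can be computed nonequivariantly. Proposition~\ref{p:three} for $X_0$ at $q=0$, together with \eqref{e:inverse}, gives $c=1$.
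\end{proof}

\begin{thebibliography}{IMT}

\bibitem[Ch]{Ch} Y.-C.~Chou, \emph{Integrality of genus zero Gopakumar--Vafa type invariants of semi-positive varieties}, arXiv:2312.01413.

\bibitem[CL1]{CL1} Y.-C.~Chou and Y.-P.~Lee, \emph{Quantum $K$-invariants and Gopakumar--Vafa invariants I. The quintic threefold}, arXiv:2211.00788.

\bibitem[CL2]{CL2} Y.-C.~Chou and Y.-P.~Lee, \emph{Quantum $K$-invariants and Gopakumar--Vafa invariants II. Calabi--Yau threefolds at genus zero}, arXiv:2305.08480.

\bibitem[CG]{CG} T.~Coates and A.~Givental, \emph{Quantum cobordisms and formal group laws}, in The unity of mathematics, Progr. Math. 244, Birkh\"auser, 2006, 155--171.

\bibitem[GS]{GS} S.~Garoufalidis and E.~Scheidegger, \emph{On the quantum $K$-theory of the quintic}, arXiv:2101.07490.

\bibitem[G7]{G7} A.~Givental, \emph{Permutation-equivariant quantum $K$-theory VII. General theory}, arXiv:1510.03076.

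\bibitem[G10]{G10} A.~Givental, \emph{Permutation-equivariant quantum $K$-theory X. Quantum Hirzebruch--Riemann--Roch in genus 0}, SIGMA 16 (2020), 031.

\bibitem[GT]{GT} A.~Givental and V.~Tonita, \emph{The Hirzebruch--Riemann--Roch theorem in true genus-0 quantum $K$-theory}, in Symplectic, Poisson, and noncommutative geometry, MSRI Publ. 62, 2014, 43--91.

\bibitem[IP]{IP} E.-N.~Ionel and T.~Parker, \emph{The Gopakumar--Vafa formula for symplectic manifolds}, Ann. of Math. 187 (2018), 1--64.

\bibitem[IMT]{IMT} H.~Iritani, T.~Milanov and V.~Tonita, \emph{Reconstruction and convergence in quantum $K$-theory via difference equation}, Int. Math. Res. Not. (2015), 2887--2937.

\bibitem[JM]{JM} H.~Jockers and P.~Mayr, \emph{Quantum $K$-theory of Calabi--Yau manifolds}, arXiv:1905.03548.

\bibitem[KP]{KP} A.~Klemm and R.~Pandharipande, \emph{Enumerative geometry of Calabi--Yau 4-folds}, Comm. Math. Phys. 281 (2008), 621--653.

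\bibitem[KM]{KM} M.~Kontsevich and Yu.~Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998), 385--398.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic Donaldson--Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[Le]{Le} Y.-P.~Lee, \emph{Quantum $K$-theory I. Foundations}, Duke Math. J. 121 (2004), 389--424.

\bibitem[LP]{LP} Y.-P.~Lee and R.~Pandharipande, \emph{A reconstruction theorem in quantum cohomology and quantum $K$-theory}, Amer. J. Math. 126 (2004), 1367--1379.

\bibitem[MV]{MV} H.~Maennel and P.~Vanhove, \emph{Equal-mass sunset integrals and genus-zero local Gromov--Witten theory of Calabi--Yau $n$-folds}, arXiv:2610.10828.

\bibitem[Ok]{Ok} A.~Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative geometry}, arXiv:1512.07363.

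\bibitem[OS]{OS} A.~Okounkov and A.~Smirnov, \emph{Quantum difference equation for Nakajima varieties}, arXiv:1602.09007.

\bibitem[Vo]{Vo} C.~Voisin, \emph{A mathematical proof of a formula of Aspinwall and Morrison}, Compositio Math. 104 (1996), 135--151.

\end{thebibliography}

\end{document}
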